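\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\SPN}{\Sp^{N-1}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Weighted extension estimates via Plancherel's theorem]{Weighted Fourier-extension estimates for symmetric functions via Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weighted Fourier-extension theorem of Weth and Ye\c{s}il for $O(N-k)\times O(k)$-invariant functions on $\SPN$, in its full range of parameters. The proof rests on Plancherel's theorem and uses neither Bessel functions nor stationary phase. For $2\le k\le N-2$ it does not use the symmetry either, and it yields the optimal range of exponents.
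\end{abstract}

\maketitle

\section{Introduction}

The theorem of Stein and Tomas (see \cite{Tomas} and \cite[Chapter IX]{Stein}) concerns the Fourier extension
$$
\check F_\sigma(x)=(2\pi)^{-\frac N2}\int_{\SPN}e^{i\omega\cdot x}F(\omega)\,d\sigma(\omega)
$$
of a function $F\in L^2(\SPN)$, $N\ge2$. It asserts that
\begin{equation}\label{ST}
\|\check F_\sigma\|_{L^q(\R^N)}\le C\|F\|_{L^2(\SPN)}\qquad\text{for } q\ge\tfrac{2(N+1)}{N-1},
\end{equation}
and Knapp's example excludes all smaller $q$. With a view to nonlinear Helmholtz equations, Weth and Ye\c{s}il \cite{WY} asked how far $q$ can be lowered by combining a bounded weight with a symmetry of $F$. We adopt their terminology.

\begin{defi}
Given a closed subgroup $G\subset O(N)$, a number $q\ge1$ and a measurable function $Q$ on $\R^N$, one says that $(G,q,Q)$ is an admissible extension triple if $F\mapsto Q\check F_\sigma$ is bounded from the $G$-invariant subspace of $L^2(\SPN)$ to $L^q(\R^N)$.
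\end{defi}

For $1\le k\le N-1$ and $a,\alpha>0$, put $G_k:=O(N-k)\times O(k)$ and
$$
L_\alpha:=\bigl\{(x^{(N-k)},x^{(k)})\in\R^{N-k}\times\R^k:\ |x^{(N-k)}|\le a|x^{(k)}|^{-\alpha}\bigr\}.
$$
The purpose of this note is a simple proof of the main extension theorem of \cite{WY}.

\begin{theorem}[{\cite[Theorem 1.1]{WY}}]\label{main}
Let $N\ge3$, $1\le k\le N-1$ and $\alpha>0$, where $\alpha>\frac1{N-1}$ if $k=1$ and $\alpha<N-1$ if $k=N-1$. Put
$$
\lambda_{N,k,\alpha}:=
\begin{cases}
\frac{2(N-1)-2/\alpha}{N-2},&k=1,\\[1mm]
\max\Bigl\{\frac{2(N-k)-2k/\alpha}{N-k-1},\ \frac{2k-2\alpha(N-k)}{k-1}\Bigr\},&2\le k\le N-2,\\[2mm]
\frac{2(N-1)-2\alpha}{N-2},&k=N-1.
\end{cases}
$$
If $q\ge1$ and $q>\lambda_{N,k,\alpha}$, then the triple $(G_k,q,\one_{L_\alpha})$ is admissible.
\end{theorem}

We also obtain the two-parameter generalization \cite[Theorem 2.2]{WY}, see Theorem~\ref{general} below. The resolvent and existence theorems of \cite{WY} use admissible triples as an input and are not revisited here.

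The idea is as follows. Outside a bounded set, $L_\alpha$ consists of two thin horns, one along each factor of $\R^{N-k}\times\R^k$. We cut each horn by planes parallel to that factor. If these planes have codimension at least two, then $\sigma$ projects onto them with bounded density. By Plancherel's theorem, $\check F_\sigma$ is therefore bounded in $L^2$ on every plane, and H\"older's inequality finishes the proof. Hyperplanes occur only if $k\in\{1,N-1\}$, and they require in addition two applications of the fundamental theorem of calculus.

For $2\le k\le N-2$ this argument ignores the symmetry, and yet it is optimal.

\begin{theorem}\label{sharp}
Let $2\le k\le N-2$, $\alpha>0$ and $q\ge1$, and let $G=G_k$ or $G=\{\id\}$. Then $(G,q,\one_{L_\alpha})$ is admissible if and only if
$$
q>\max\Bigl\{2-\frac{2k}{\alpha(N-k)},\ 2-\frac{2\alpha(N-k)}{k}\Bigr\}.
$$
\end{theorem}

This threshold is always less than $2$. For $N=6$, $k=2$ and $\alpha=\frac18$, for instance, it equals $\frac32$, whereas $\lambda_{N,k,\alpha}=3$. At the price of invoking \eqref{ST}, the symmetry can also be dropped for $k\in\{1,N-1\}$.

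\begin{theorem}\label{nosym}
Theorem~\ref{main} remains true with $\{\id\}$ in place of $G_k$.
\end{theorem}

Let us compare the proof with earlier work. In \cite{WY}, $\check F_\sigma$ is written as an integral of products of the Fourier transforms of the surface measures on $\Sp^{N-k-1}$ and $\Sp^{k-1}$. The stationary phase bounds for these transforms lead to triple integrals, which are estimated case by case. From the same representation and the same bounds, Mandel and Oliveira e Silva \cite[Proposition 2.4]{MO} derived the inequality
\begin{equation}\label{pointwise}
|\check F_\sigma(x)|\le C\|F\|_{L^2(\SPN)}(1+|x^{(N-k)}|)^{-\frac{N-k-1}2}(1+|x^{(k)}|)^{-\frac{k-1}2}
\end{equation}
for $G_k$-invariant $F$. Integrating \eqref{pointwise} over $L_\alpha$ gives precisely the range of Theorem~\ref{main}. We have not seen this deduction in print, but it is the shortest one we can assemble from the literature. Our proof dispenses with the representation formula, with stationary phase and with \eqref{pointwise}. For $2\le k\le N-2$, one application of Plancherel's theorem replaces all three. For $k\in\{1,N-1\}$, the saving over the route via \eqref{pointwise} lies in the tools rather than in the number of lines. The unweighted $G_k$-invariant problem is deeper; it was solved in \cite{MO,KLOS} with the help of Bessel asymptotics.

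We claim no novelty for the individual tools. Plancherel's theorem on affine subspaces is applied to Fourier extensions in \cite{BV,BN,BNS}, and Beltran and Vega \cite{BV} treat the sphere in codimension two. Lemma~\ref{planes} below is an elementary Euclidean counterpart of the $L^2$-restriction bounds for eigenfunctions due to Tataru \cite{Tataru} and Burq, G\'erard and Tzvetkov \cite{BGT}, see also \cite{WZ}. The way we exploit radial symmetry goes back to Strauss \cite{Strauss}. What appears to be new is that these $L^2$-bounds suffice for Theorem~\ref{main} and improve on it.

Section~\ref{sec:planes} contains the complete proof of Theorem~\ref{main} and of its generalization. The supplementary Theorems~\ref{sharp} and~\ref{nosym} are proved in Section~\ref{sec:optimal}.

Finally, some notation. From now on $N\ge3$. Given a splitting $\R^N=\R^m\times\R^n$ with $m,n\ge1$, we write $x=(y,z)$ for points of $\R^N$ and $\omega=(\eta,\zeta)$ for points of $\SPN$. By $B_R$ we denote the open ball of radius $R$ about $0$ in $\R^n$, and by $\|\cdot\|_s$ the norm of $L^s(\R^n)$. Fourier transforms are normalized to be unitary. The positive constants $c,C$ may depend on the dimensions, on $q$ and on the parameters of the sets involved, but not on $F$, $y$ or $R$.

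\section{Extension estimates by integration over parallel planes}\label{sec:planes}

Let $\R^N=\R^m\times\R^n$, let $\|F\|_{L^2(\SPN)}\le1$, and put $u:=\check F_\sigma$. Then $u$ is smooth, and $|u|\le C$ by the Cauchy--Schwarz inequality. The parametrization $\omega=(\sqrt{1-|\zeta|^2}\,\theta,\zeta)$ with $\theta\in\Sp^{m-1}$ gives the standard formula
\begin{equation}\label{proj}
\int_{\SPN}g(\zeta)\,d\sigma(\eta,\zeta)=|\Sp^{m-1}|\int_{B_1}g(\zeta)(1-|\zeta|^2)^{\frac{m-2}2}\,d\zeta,\qquad |\Sp^0|=2.
\end{equation}

\begin{lemma}\label{planes}
For all $y\in\R^m$ and $R\ge1$,
$$
\int_{B_R}|u(y,z)|^2\,dz\le
\begin{cases}
C&\text{if } m\ge2,\\
CR^{1/2}&\text{if } m=1.
\end{cases}
$$
\end{lemma}

\begin{proof}
We argue by duality. Let $\varphi\in C_c^\infty(B_R)$ with $\|\varphi\|_2=1$, and let $f$ be its inverse Fourier transform. By Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{proj},
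\begin{equation}\label{dual}
\Bigl|\int_{\R^n}u(y,z)\varphi(z)\,dz\Bigr|^2
=(2\pi)^{-m}\Bigl|\int_{\SPN}e^{iy\cdot\eta}f(\zeta)F\,d\sigma\Bigr|^2
\le C\int_{B_1}|f|^2(1-|\zeta|^2)^{\frac{m-2}2}\,d\zeta.
\end{equation}
If $m\ge2$, the last integral is at most $\|f\|_2^2=1$, and we are done.

Let $m=1$. Since $\|\nabla f\|_2=\||z|\varphi\|_2\le R$, integrating the radial derivative of $|f|^2$ along rays gives
$$
\int_{\partial B_s}|f|^2\le2\int_{\R^n\setminus B_s}|f||\nabla f|\,d\zeta\le2R\qquad\text{for all } s>0.
$$
We split the last integral in \eqref{dual} at $|\zeta|=1-\frac1R$ and find that it is at most
\[
R^{1/2}\|f\|_2^2+2R\int_{1-1/R}^1(1-s)^{-1/2}\,ds=5R^{1/2}.\qedhere
\]
\end{proof}

For $b,\gamma>0$ we next consider the horn
\begin{equation}\label{horn}
H:=\{(y,z)\in\R^m\times\R^n:\ |z|\ge1,\ |y|\le b|z|^{-\gamma}\}.
\end{equation}

\begin{proposition}\label{hornest}
Let $q\ge1$. Then $\int_H|u|^q\,dx\le C$ in each of the following cases:
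\begin{itemize}
\item[(i)] $m\ge2$ and $\gamma m>n(1-\frac q2)$;
\item[(ii)] $m=1$, $\gamma>n-(n-1)\frac q2$, and $F$ is $O(n)$-invariant in $\zeta$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $M(R):=\sup_y\int_{R\le|z|<2R}|u(y,z)|^q\,dz$. Points of $H$ with $|z|\ge R$ satisfy $|y|\le bR^{-\gamma}$, so
\begin{equation}\label{sum}
\int_H|u|^q\,dx\le C\sum_{R=1,2,4,\dots}R^{-\gamma m}M(R).
\end{equation}
As $|u|\le C$, the assertion for one exponent implies it for all larger ones.

(i) The hypothesis holds for $q=2$, so we may assume $q\le2$. H\"older's inequality and Lemma~\ref{planes} give $M(R)\le CR^{n(1-q/2)}$, and the sum in \eqref{sum} converges.

(ii) Since $n=N-1\ge2$, the hypothesis holds for $q=4$, so we may assume $q\le4$. It suffices to show that
\begin{equation}\label{goal}
M(R)\le CR^{n-(n-1)q/2}\qquad\text{for } R\ge1.
\end{equation}
If $q\le2$, H\"older's inequality and Lemma~\ref{planes} give the better bound $M(R)\le CR^{n(1-q/2)+q/4}$. If $2<q\le4$, we use the invariance of $F$ to write $u(y,z)=w(|z|)$ for fixed $y$. Lemma~\ref{planes} applies to $u$ and also to $\partial_{z_j}u$, which is the extension of $i\zeta_jF$. Since $[R,2R]$ has length at least one, the fundamental theorem of calculus and polar coordinates yield
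$$
\sup_{[R,2R]}|w|^2\le2\int_R^{2R}\bigl(|w|^2+|w'|^2\bigr)\,dr\le CR^{\frac12-(n-1)}.
$$
Writing $|w|^q=|w|^{q-2}|w|^2$, we obtain $\int_R^{2R}|w|^qr^{n-1}\,dr\le CR^{n-1+q/4-(n-1)q/2}$. This implies \eqref{goal} because $q\le4$.
\end{proof}

As in \cite{WY}, for $\alpha\ge\beta>0$ and $a>0$ we let
$$
L_{\alpha,\beta}:=\bigl\{x\in\R^N:\ |x^{(N-k)}|\le a\max\{|x^{(k)}|^{-\alpha},|x^{(k)}|^{-\beta}\}\bigr\}.
$$

\begin{theorem}\label{general}
Let $1\le k\le N-1$, and let $q\ge1$ satisfy
\begin{equation}\label{cond}
\beta(N-k)>k-(k-1)\frac q2\qquad\text{and}\qquad\frac k\alpha>N-k-(N-k-1)\frac q2.
\end{equation}
Then the triple $(G_k,q,\one_{L_{\alpha,\beta}})$ is admissible.
\end{theorem}

\begin{proof}
The set $L_{\alpha,\beta}$ is the union of a bounded set, on which we use $|u|\le C$, and of the two horns \eqref{horn} given by
\begin{equation}\label{twohorns}
\begin{aligned}
(y,z)&=(x^{(N-k)},x^{(k)}),&\qquad(m,n,b,\gamma)&=(N-k,\,k,\,a,\,\beta),\\
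(y,z)&=(x^{(k)},x^{(N-k)}),&\qquad(m,n,b,\gamma)&=(k,\,N-k,\,a^{1/\alpha},\,1/\alpha).
\end{aligned}
\end{equation}
Condition \eqref{cond} says that $\gamma m>n-(n-1)\frac q2$ for both horns. Since $n-(n-1)\frac q2>n(1-\frac q2)$, Proposition~\ref{hornest} applies to both whenever $F$ is $G_k$-invariant.
\end{proof}

The first inequality in \eqref{cond} means $\beta>\frac1{N-1}$ if $k=1$, and $q>\frac{2k-2\beta(N-k)}{k-1}$ otherwise. The second means $\alpha<N-1$ if $k=N-1$, and $q>\frac{2(N-k)-2k/\alpha}{N-k-1}$ otherwise. These are exactly the hypotheses of \cite[Theorem 2.2]{WY}, and the case $\alpha=\beta$ is Theorem~\ref{main}.

\section{Optimal exponents and functions without symmetry}\label{sec:optimal}

We prove both remaining theorems for the sets $L_{\alpha,\beta}$. Theorem~\ref{sharp} is the case $\alpha=\beta$ of the following result.

\begin{theorem}\label{sharp-general}
Let $2\le k\le N-2$ and $q\ge1$, and let $G=G_k$ or $G=\{\id\}$. Then $(G,q,\one_{L_{\alpha,\beta}})$ is admissible if and only if
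\begin{equation}\label{sharpcond}
q>\max\Bigl\{2-\frac{2k}{\alpha(N-k)},\ 2-\frac{2\beta(N-k)}k\Bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
Both horns in \eqref{twohorns} have $m\ge2$, and \eqref{sharpcond} says that $\gamma m>n(1-\frac q2)$ for both. Sufficiency thus follows from Proposition~\ref{hornest}(i).

For necessity it is enough to consider $G=G_k$. Suppose that the triple is admissible, although $\gamma m\le n(1-\frac q2)$ for one of the horns $H$. Increasing $q$ preserves admissibility, so we may assume that $\gamma m=n(1-\frac q2)$. In particular, $q<2$.

Let $F$ be $G_k$-invariant with $\|F\|_{L^2(\SPN)}\le1$, and let $u=\check F_\sigma$. For fixed $y$, the function $u(y,\cdot)-u(0,\cdot)$ is the restriction to $\{0\}\times\R^n$ of the extension of $(e^{iy\cdot\eta}-1)F$. By Lemma~\ref{planes}, its $L^2$-norm is at most $C|y|$. Decomposing $H$ as in \eqref{sum} and using H\"older's inequality, we get
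$$
\int_H|u(y,z)-u(0,z)|^q\,dx\le C\sum_{R=1,2,4,\dots}R^{-\gamma m}R^{n(1-q/2)}R^{-\gamma q}\le C.
$$
Together with admissibility, this bounds $\int_H|u(0,z)|^q\,dx$. Integrating in $y$, we conclude by homogeneity that
\begin{equation}\label{axis}
\int_{|z|\ge1}|z|^{-\gamma m}|\check F_\sigma(0,z)|^q\,dz\le C\|F\|_{L^2(\SPN)}^q\qquad\text{for all $G_k$-invariant $F$.}
\end{equation}

Let $\psi$ be the square of the inverse Fourier transform of a nonzero, nonnegative radial function in $C_c^\infty(B_{1/2})$. Then $\psi\ge0$ is a radial Schwartz function, $\psi\ge c$ on $B_2$, and $\widehat\psi$ is supported in $B_1$. For an integer $J\ge1$ we put
$$
v:=\sum_{j=1}^J\psi_j,\qquad\psi_j(z):=2^{-jn/2}\psi(2^{-j}z).
$$
For $l\le j$ we have $\int\psi_l\psi_j\le\|\psi_l\|_1\|\psi_j\|_\infty\le C2^{(l-j)n/2}$. Hence $\|v\|_2^2\le CJ$, where here and below the constants are independent of $J$. Since $\widehat v$ is radial and supported in $B_{1/2}$, the function
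$$
F(\eta,\zeta):=(2\pi)^{\frac m2}|\Sp^{m-1}|^{-1}(1-|\zeta|^2)^{\frac{2-m}2}\,\widehat v(\zeta)
$$
is $G_k$-invariant, and \eqref{proj} gives $\|F\|^2_{L^2(\SPN)}\le CJ$ and $\check F_\sigma(0,\cdot)=v$. For $1\le j\le J$ we have $v\ge c2^{-jn/2}$ on the shell $2^j\le|z|<2^{j+1}$, which therefore contributes at least $c2^{j(n-\gamma m-nq/2)}=c$ to the integral in \eqref{axis}. It follows that $J\le CJ^{q/2}$ for all $J$, which contradicts $q<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nosym}]
The symmetry entered the proof of Theorem~\ref{general} only through Proposition~\ref{hornest}(ii). So let $m=1$, $n=N-1\ge2$, and let $u=\check F_\sigma$ with $\|F\|_{L^2(\SPN)}\le1$. We claim that
\begin{equation}\label{hyper}
\sup_y\|u(y,\cdot)\|_r\le C\qquad\text{for } r:=\frac{2n}{n-1}.
\end{equation}
This suffices. Indeed, the inequality in Proposition~\ref{hornest}(ii) holds for $q=r$, so we may assume $q\le r$, and then \eqref{hyper} and H\"older's inequality give \eqref{goal}.

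Estimate \eqref{hyper} is a Euclidean version of a case of \cite[Theorem 3]{BGT}, and we include a proof. Inequality \eqref{dual} holds for every bounded measurable $\varphi$ with compact support. Put $p=\frac{2(n+1)}{n+3}$. The dual form of \eqref{ST} in $\R^n$ gives, after scaling,
$$
\int_{\partial B_s}|f|^2\le Cs^{\frac{n-1}{n+1}}\|\varphi\|_p^2\le C\|\varphi\|_p^2\qquad\text{for } 0<s\le1.
$$
Splitting the last integral in \eqref{dual} at $|\zeta|=1-\delta$, we thus obtain
$$
\Bigl|\int_{\R^n}u(y,z)\varphi(z)\,dz\Bigr|^2\le C\bigl(\delta^{-1/2}\|\varphi\|_2^2+\delta^{1/2}\|\varphi\|_p^2\bigr)\qquad\text{for } 0<\delta\le1.
$$
For $t>0$ let $E:=\{z\in B_R:|u(y,z)|>t\}$. If $|E|\ge1$, we choose $\varphi=\one_E\,\overline{u(y,\cdot)}/|u(y,\cdot)|$ and $\delta=|E|^{-\frac2{n+1}}$. This yields $t^2|E|^2\le C|E|^{\frac{n+2}{n+1}}$, that is,
$$
|E|\le Ct^{-\frac{2(n+1)}n}.
$$
The same bound holds if $|E|<1$, because $E$ is empty unless $t\le C$. Letting $R\to\infty$, we see that $u(y,\cdot)$ is bounded in weak $L^{2(n+1)/n}$ as well as in $L^\infty$, uniformly in $y$. Since $r>\frac{2(n+1)}n$, this proves \eqref{hyper}.
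\end{proof}

\end{document}
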